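\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem*{Th*}{Theorem}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}
\newtheorem{Par}[Th]{}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\newcommand{\ger}{\mathfrak}
\newcommand{\U}{\mathfrak U}
\newcommand{\A}{\mathcal A}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Harish-Chandra isomorphism]{An elementary proof of the Harish-Chandra isomorphism for reductive symmetric superpairs}
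\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Harish-Chandra isomorphism, Chevalley restriction, Casimir element, Lie superalgebra, symmetric superspace}
\subjclass[2020]{Primary 17B20. Secondary 17B35, 53C35}

\begin{abstract}
We give a short algebraic proof of Alldridge's Harish-Chandra isomorphism for strongly reductive symmetric superpairs of even type. The conditions imposed by the odd roots are read off from a first order recursion, which says that invariant operators commute with the Casimir element. The proof uses neither integration nor classification, and it yields Chevalley's restriction theorem for these pairs instead of assuming it.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Harish-Chandra \cite{hc}, the invariant differential operators on a Riemannian symmetric space correspond to the Weyl invariants on a Cartan subspace. On a symmetric superspace $X=G/K$, an odd restricted root may impose further conditions along the hyperplane orthogonal to it. The algebra $D(X)^G$ of invariant differential operators was determined in this setting by Alldridge \cite{a}. We give a short and self-contained proof of his theorem.

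The statement requires some notation, which is explained in Section~\ref{s:iwasawa}. Let $(\ger g,\ger k,\theta)$ be a strongly reductive symmetric superpair, $\ger g=\ger k\oplus\ger p$, with an even Cartan subspace $\ger a\subset\ger p_0$. We view $S(\ger a)$ as the polynomials on $\ger a^*$. Let $W_0$ be the even Weyl group, and $\bar\Sigma_1$ the set of odd restricted roots $\lambda$ for which neither $\lambda$ nor $2\lambda$ is an even root. The multiplicity of such a root is an even number $2q_\lambda$. For any root $\lambda$, define two operators on rational functions by
\[
(\delta_\lambda f)(\mu)=\frac{(\partial_\lambda f)(\mu)}{\ip\lambda\mu}\ ,\qquad
(\nabla_\lambda f)(\mu)=\frac{f(\mu+\lambda)-f(\mu-\lambda)}{2\ip\lambda\mu}\ ,
\]
where $\partial_\lambda$ is the derivative in the direction $\lambda$. For $\lambda\in\bar\Sigma_1$, let $I_\lambda$ (resp.~$J_\lambda$) be the set of all $f\in S(\ger a)$ such that $\delta_\lambda^jf$ (resp.~$\nabla_\lambda^jf$) is a polynomial for $1\leqslant j\leqslant q_\lambda$. Put
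\[
I(\ger a)=S(\ger a)^{W_0}\cap\bigcap\nolimits_{\lambda\in\bar\Sigma_1}I_\lambda\ ,\qquad
J(\ger a)=S(\ger a)^{W_0}\cap\bigcap\nolimits_{\lambda\in\bar\Sigma_1}J_\lambda\ .
\]

\begin{Th*}
The Harish-Chandra homomorphism $\Gamma$ gives an exact sequence of algebras
\[
0\longrightarrow(\U(\ger g)\ger k)^{\ger k}\longrightarrow\U(\ger g)^{\ger k}\overset{\Gamma}{\longrightarrow}J(\ger a)\longrightarrow0\ .
\]
Moreover, $\gr J(\ger a)=I(\ger a)$, and restriction is an isomorphism $S(\ger p)^{\ger k}\to I(\ger a)$. If $(G,K,\theta)$ is a symmetric pair of Lie supergroups with complexified Lie superalgebras $\ger g$ and $\ger k$, and $G$ or $K$ is connected, then $D(G/K)^G\cong J(\ger a)$.
\end{Th*}

In Appendix~\ref{s:app} we check that $J(\ger a)$ is the algebra defined in \cite{a}. We also correct a generator given there for anisotropic roots with $q_\lambda\geqslant2$. The correction affects neither the definition of $J(\ger a)$ nor the statement of the theorem.

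For pairs of group type, the theorem goes back to Kac \cite{kac} and Gorelik \cite{gorelik}. The proof in \cite{a} obtains the $W_0$-invariance from orbital integrals on \emph{cs} supergroups, and the remaining conditions from computations with explicit invariants in low rank. The work closest to ours is the recent algebraic proof of Reif, Sahi, Serganova and Sherman \cite{rsss}, for indecomposable Kac--Moody superalgebras. It rests on the classification of the pairs of rank one, on describing their invariant operators by means of the centre of $\U(\ger g)$, and on conjugacy results for bases of restricted root systems. Both proofs take surjectivity from the Chevalley restriction theorem for superpairs. That theorem was proved by Alldridge, Hilgert and Zirnbauer \cite{ahz} using radial parts, and case by case in \cite{rss}.

We keep the outline of \cite{rsss}: reduce to rank one following Lepowsky \cite{lepowsky}, vary the positive system, and compare associated graded algebras. The inputs just listed are replaced by three short arguments.

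The first treats an odd root in rank one. Modulo $\U(\ger g)\ger k$, the Casimir element is a quadratic polynomial on $\ger a^*$ plus a symplectic bivector $\omega\in\bigwedge^2\ger n$. An operator $D$ which commutes with it has, up to shifts of the variable, the components
\[
\frac{\omega^j}{2^jj!}\,\nabla_\lambda^j\,\Gamma(D)\ .
\]
As $\omega^{q_\lambda}\neq0$, this shows $\Gamma(D)\in J_\lambda$ (Lemma~\ref{l:recursion}). The computation is modelled on Harish-Chandra's recursion for eigenfunctions of the Casimir element \cite{hc}. It does not distinguish between isotropic and anisotropic roots.

The second shows that $\Gamma$ does not change when the positive system crosses a wall, be it even or odd (Lemma~\ref{l:opposite}). It uses only the Casimir element and leading terms. Invariance under $W_0$ follows at once.

The third extends the elements of $I(\ger a)$ to invariants in $S(\ger p)$. In rank one, the extension is given by the same formula, with $\delta_\lambda$ in place of $\nabla_\lambda$. In general, it is a formal series whose coefficients have no poles along the root hyperplanes (Proposition~\ref{p:extension}). The idea of examining such poles is taken from \cite{ahz}. We control them by a formal analogue of Luna's slice theorem \cite{luna}, which here amounts to solving a triangular linear system. The classical theorems of Chevalley and Harish-Chandra are not needed.

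Section~\ref{s:iwasawa} sets up roots and the map $\Gamma$, Section~\ref{s:symmetric} deals with $S(\ger p)^{\ger k}$, and Section~\ref{s:hc} completes the proof.

\section{The Iwasawa decomposition}\label{s:iwasawa}

All Lie superalgebras are complex and of finite dimension. We use the Poincar\'e--Birkhoff--Witt (PBW) theorem and the representation theory of $\ger{sl}_2$ freely.

\subsection{Restricted roots}

\begin{Def}
Let $\theta$ be an even involutive automorphism of $\ger g$, with eigenspaces $\ger k$ and $\ger p$ for $1$ and $-1$. The pair $(\ger g,\ger k)$ is \emph{reductive} if $\ger g$ is a semi-simple $\ger g_0$-module and has a non-degenerate even supersymmetric form $b$, invariant under $\ger g$ and $\theta$. It is \emph{strongly reductive} if in addition $\ger g=\ger z(\ger g)\oplus[\ger g,\ger g]$. (In \cite{a}, the centre is also required to be even; we do not need this.) The pair is of \emph{even type} if it has an \emph{even Cartan subspace}, that is, a subspace $\ger a\subset\ger p_0$ which is its own centraliser in $\ger p$ and acts semi-simply on $\ger g_0$.
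\end{Def}

\begin{Par}\label{par:roots}
Fix a reductive pair of even type, together with $b$ and $\ger a$. Then $\ger a$ acts semi-simply on $\ger g$, and
\[
\ger g=\ger m\oplus\ger a\oplus\bigoplus\nolimits_{\lambda\in\Sigma}\ger g^\lambda\ ,\qquad\ger m=\ger z_{\ger k}(\ger a)\ ,
\]
where $\Sigma$ is the set of non-zero weights, or \emph{roots}. For $j=0,1$, let $\Sigma_j$ be the set of roots with $\ger g_j^\lambda\neq0$. We have $\theta\ger g^\lambda=\ger g^{-\lambda}$. The form $b(\theta x,x')$ is non-degenerate on $\ger g_j^\lambda$, symmetric for $j=0$ and symplectic for $j=1$. We write $\dim\ger g_1^\lambda=2q_\lambda$.

The form $b$ is non-degenerate on $\ger a$. Let $\ip\cdot\cdot$ be the dual form, and define $A_\lambda\in\ger a$ and $Q\in S^2(\ger a)$ by $A_\lambda(\mu)=\ip\lambda\mu$ and $Q(\mu)=\ip\mu\mu$. The invariance of $b$ gives
\begin{equation}\label{eq:bracket}
[x,y]\in b(x,y)A_\lambda+\ger m\qquad(x\in\ger g^\lambda,\ y\in\ger g^{-\lambda})\ .
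\end{equation}
Applying $1-\theta$, we see that $A_\lambda\in[\ger g_j^\lambda,\ger g_j^{-\lambda}]$ for $\lambda\in\Sigma_j$.

We recall the basic facts on the ordinary pair $(\ger g_0,\ger k_0)$. The set $\Sigma_0$ is a root system. Each $\nu\in\Sigma_0$ has $\ip\nu\nu\neq0$, and there is an $\ger{sl}_2$-triple $(e,2A_\nu/\ip\nu\nu,-\theta e)$ with $e\in\ger g_0^\nu$. Hence $2\ip\lambda\nu/\ip\nu\nu\in\ZZ$ for all $\lambda\in\Sigma$. The automorphism $\exp\frac\pi2\ad(e+\theta e)$ of $\ger g$ induces the reflection $s_\nu$ on $\ger a$. These reflections generate $W_0$.
\end{Par}

\begin{Par}\label{par:lines}
A \emph{root line} is a complex line $L\subset\ger a^*$ which meets $\Sigma$. It is \emph{even} if it meets $\Sigma_0$, and \emph{odd} otherwise. The roots on an odd line belong to $\bar\Sigma_1$. Strong reductivity will enter only through the following condition:
\begin{equation}\label{eq:R}
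\text{each odd root line contains just one pair of roots $\pm\lambda$.}\tag{R}
\end{equation}
\end{Par}

\begin{Lem}\label{l:reduced}
A strongly reductive pair of even type satisfies \eqref{eq:R}.
\end{Lem}

\begin{proof}
We begin with an observation also made in \cite{rss}: if $\lambda,\nu\in\Sigma_1$, $\nu\neq\pm\lambda$ and $\ip\lambda\nu\neq0$, then $\nu+\lambda$ or $\nu-\lambda$ lies in $\Sigma_0$. Indeed, $A_\lambda\in[\ger g_1^\lambda,\ger g_1^{-\lambda}]$ acts non-trivially on $\ger g_1^\nu$, so one of the spaces $[\ger g_1^{\pm\lambda},\ger g_1^\nu]$ is non-zero.

Let $\lambda$ and $c\lambda$ be roots on an odd line. If $\ip\lambda\lambda\neq0$, the observation forces $c=\pm1$. Let $\ip\lambda\lambda=0$. As $A_\lambda\in[\ger g,\ger g]$ is not central, some root $\nu$ has $\ip\lambda\nu\neq0$. By the observation, we may take $\nu\in\Sigma_0$. Then $\lambda'=s_\nu\lambda\in\Sigma_1$ is isotropic and $\ip\lambda{\lambda'}\neq0$, so $\kappa=\lambda\pm\lambda'\in\Sigma_0$ for a suitable sign. Now $2\ip\lambda\kappa/\ip\kappa\kappa=1$, whence $c\in\ZZ$. By symmetry, $c^{-1}\in\ZZ$.
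\end{proof}

From now on, $(\ger g,\ger k)$ is any reductive pair of even type satisfying \eqref{eq:R}. In particular, all roots on a root line are real multiples of one another.

If $V\subset\ger a^*$ is zero or a root line, put
\[
\ger g_V=\ger m\oplus\ger a\oplus\bigoplus\nolimits_{\lambda\in\Sigma\cap V}\ger g^\lambda=\ger k_V\oplus\ger p_V\ .
\]
This is the centraliser of a subspace of $\ger a$, so the pair $(\ger g_V,\ger k_V)$ satisfies our assumptions as well.

\subsection{The Harish-Chandra homomorphism}

\begin{Par}\label{par:positive}
Let $\ell:\ger a^*\to\RR$ be a real linear form which vanishes on no root. We call $P_\ell=\{\lambda\in\Sigma\mid\ell(\lambda)>0\}$ a \emph{standard} positive system. More generally, a subset $P$ with $\Sigma=P\mathbin{\dot\cup}(-P)$ is a \emph{positive system} if $\ger n=\bigoplus_{\lambda\in P}\ger g^\lambda$ is a subalgebra and $P\cap\Sigma_0=P_\ell\cap\Sigma_0$ for some $\ell$. This covers the positive systems of \cite{a}, which are those with $\Sigma\cap(P+P)\subset P$: in the root system $\Sigma_0$, any such set is cut out by a linear form \cite[VI, \S1.7]{bourbaki}.

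Let $\ger q=(1-\theta)\ger n$; this is the orthogonal complement of $\ger a$ in $\ger p$. We have $\ger k=\ger m\oplus(1+\theta)\ger n$, which gives the \emph{Iwasawa decomposition}
\[
\ger g=\ger s\oplus\ger k\ ,\qquad\ger s=\ger n\oplus\ger a\ .
\]
\end{Par}

\begin{Par}\label{par:gamma}
Write $\U=\U(\ger g)$. By PBW, $\U=\U(\ger s)\oplus\U\ger k$; let $D_{\ger s}$ be the first component of $D\in\U$. If $D'\in\U^{\ger k}$, then $\ger kD'\subset\U\ger k$, so $(DD')_{\ger s}=D_{\ger s}D'_{\ger s}$. Thus, $D\mapsto D_{\ger s}$ embeds
\[
\A=\U^{\ger k}/(\U\ger k)^{\ger k}
\]
as a subalgebra of $\U(\ger s)$. Let $D_{\ger a}$ be the image of $D_{\ger s}$ in $\U(\ger s/\ger n)=S(\ger a)$, so that $D-D_{\ger a}\in\ger n\,\U+\U\ger k$. With $\varrho=\frac12\str_{\ger n}\ad|_{\ger a}$, the \emph{Harish-Chandra homomorphism} is
\[
\Gamma=\Gamma_P:\A\to S(\ger a)\ ,\qquad\Gamma(D)(\mu)=D_{\ger a}(\mu+\varrho)\ .
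\]
We use the same letter for its composite with $\U^{\ger k}\to\A$.
\end{Par}

\begin{Par}
The supersymmetrisation map $\beta$ gives a decomposition $\U=\beta(S(\ger p))\oplus\U\ger k$ of $\ad\ger k$-modules. Hence $\A=(\U/\U\ger k)^{\ger k}$, and $\beta:S(\ger p)^{\ger k}\to\A$ is a linear bijection. On $\U/\U\ger k$, the adjoint action of $\ger k$ is left multiplication.

The \emph{restriction} $S(\ger p)\to S(\ger a):F\mapsto\bar F$ is the projection along $\ger qS(\ger p)$. Since $\gr(\U/\U\ger k)=S(\ger g/\ger k)$, and $\ger q$ and $\ger n$ have the same image in $\ger g/\ger k$, we have
\begin{equation}\label{eq:symbol}
\deg\bigl(\Gamma(\beta F)-\bar F\bigr)<d\qquad\text{for all }F\in S^d(\ger p)^{\ger k}\ .
\end{equation}
\end{Par}

\begin{Par}\label{par:casimir}
Let $(x_i)$ be a basis of $\ger n$ consisting of homogeneous root vectors, and $(y_i)$ the basis of $\theta\ger n$ with $b(y_i,x_j)=\delta_{ij}$. The Casimir element of $b$ is central in $\U$, and it is given by
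\[
C=C_{\ger m}+Q+\sum\nolimits_i\bigl(x_iy_i+(-1)^{|x_i|}y_ix_i\bigr)=C_{\ger m}+Q+\sum\nolimits_i\bigl(2x_iy_i-[x_i,y_i]\bigr)\ ,
\]
where $C_{\ger m}\in\U(\ger m)\ger m$. By \eqref{eq:bracket}, $\sum_i[x_i,y_i]\in2A_\varrho+\ger m$. As $y_i+\theta y_i\in\ger k$, we obtain
\begin{equation}\label{eq:casimir}
C_{\ger s}=Q-2A_\varrho+\omega\ ,\qquad\omega=-2\sum\nolimits_ix_i\,\theta y_i\ ,\qquad\Gamma(C)=Q-\ip\varrho\varrho\ .
\end{equation}
\end{Par}

\section{Symmetric invariants}\label{s:symmetric}

We show that restriction is injective on $S(\ger p)^{\ger k}$, and that its image contains $I(\ger a)$. The opposite inclusion will come out of Section~\ref{s:hc}.

\subsection{A formal slice}

\begin{Par}
Let $V$ be zero or a root line, and $\ger q_V=\ger q\cap\ger g_V$. Set
\[
R_V=S(\ger a)\bigl[A_\lambda^{-1}\bigm|\lambda\in\Sigma\setminus V\bigr]\ ,\qquad R_V[[\ger q]]=\prod\nolimits_{n\geqslant0}R_V\otimes S^n(\ger q)\ .
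\]
The action of $\ger k$ on $S(\ger p)$ by derivations extends to the localisation $R_V\otimes S(\ger q)$. It lowers the order in $\ger q$ by at most one, so it extends to $R_V[[\ger q]]$. Likewise, $\ger k_V$ acts on $R_V[[\ger q_V]]$. The orthogonal complement $\ger p'$ of $\ger p_V$ in $\ger p$ is $\ger k_V$-stable. Setting it to zero defines a $\ger k_V$-equivariant algebra map $\pi:R_V[[\ger q]]\to R_V[[\ger q_V]]$.
\end{Par}

\begin{Prop}\label{p:slice}
The map $\pi:R_V[[\ger q]]^{\ger k}\to R_V[[\ger q_V]]^{\ger k_V}$ is bijective.
\end{Prop}

\begin{proof}
Let $x_1,\dotsc,x_N$ be a basis of $\bigoplus_{\lambda\in P\setminus V}\ger g^\lambda$ consisting of homogeneous root vectors, with roots $\lambda_1,\dotsc,\lambda_N$. The $v_i=x_i+\theta x_i$ form a basis of $\ger k$ modulo $\ger k_V$, and the $x_i-\theta x_i$ form a basis of $\ger p'$. Define $z_j\in\ger p'$ by $b(x_i-\theta x_i,z_j)=\delta_{ij}$. For $h\in\ger a$, we have $b(h,[v_i,z_j])=b([h,v_i],z_j)=\delta_{ij}\lambda_i(h)$. Thus
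\begin{equation}\label{eq:pairing}
[v_i,z_j]\in\delta_{ij}A_{\lambda_i}+\ger q\ .
\end{equation}
Let $v^{\bi}\in\U(\ger k)$ and $z^{\bi}\in S(\ger p')$ be the ordered monomials, in which odd factors have exponent at most one. We claim that
\[
\Phi:R_V[[\ger q]]\to\prod\nolimits_{\bi}R_V[[\ger q_V]]\ ,\qquad\Phi(F)=\bigl(\pi(v^{\bi}\cdot F)\bigr)_{\bi}
\]
is bijective. Write $F=\sum_{\bj}z^{\bj}F_{\bj}$ with $F_{\bj}\in R_V[[\ger q_V]]$. A term of $v^{\bi}\cdot(z^{\bj}F_{\bj})$ survives $\pi$ only if every factor of $z^{\bj}$ has been differentiated. So for $|\bi|=n$,
\[
\pi(v^{\bi}\cdot F)=\sum\nolimits_{|\bj|=n}\pi(v^{\bi}\cdot z^{\bj})\,F_{\bj}+\bigl(\text{terms involving only the $F_{\bj}$ with $|\bj|<n$}\bigr)\ .
\]
By \eqref{eq:pairing}, the square matrix $(\pi(v^{\bi}\cdot z^{\bj}))_{|\bi|=|\bj|=n}$ is diagonal modulo $\ger q_V$, with entries $\pm\prod_ki_k!\,A_{\lambda_k}^{i_k}$. These are units of $R_V$, so the matrix is invertible over $R_V[[\ger q_V]]$. Solving for the $F_{\bj}$ by induction on $n$ proves the claim.

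If $F$ is $\ger k$-invariant, all entries of $\Phi(F)$ vanish except $\pi(F)$. This gives injectivity. Conversely, let $H\in R_V[[\ger q_V]]^{\ger k_V}$, and define $F$ by $\pi(F)=H$ and $\pi(v^{\bi}\cdot F)=0$ for $\bi\neq0$. By PBW, $\U(\ger k)=\bigoplus_{\bi}\U(\ger k_V)v^{\bi}$. Since $\pi$ is $\ger k_V$-equivariant, $\pi(u\cdot F)=\varepsilon(u)H$ for all $u\in\U(\ger k)$, where $\varepsilon$ is the augmentation. Hence $\Phi(y\cdot F)=0$ for all $y\in\ger k$, and $F$ is invariant.
\end{proof}

The \emph{leading term} of a non-zero polynomial is its homogeneous component of top degree. For a subspace $E\subset S(\ger a)$, $\gr E$ is the span of the leading terms of its elements.

\begin{Cor}\label{c:injective}
Restriction is injective on $S(\ger p)^{\ger k}$, and $\Gamma_P$ is injective on $\A$. The leading term of $\Gamma_P(D)$ does not depend on $P$, and $\gr\Gamma_P(\A)$ is the image of $S(\ger p)^{\ger k}$ under restriction.
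\end{Cor}

\begin{proof}
The first statement follows from the proposition with $V=0$. Let $D=\beta F\neq0$, and let $F_d\in S^d(\ger p)^{\ger k}$ be the top component of $F$. Then $\bar F_d\neq0$, so $\bar F_d$ is the leading term of $\Gamma_P(D)$, by \eqref{eq:symbol}.
\end{proof}

\subsection{Extension of invariants}

\begin{Prop}\label{p:extension}
Each $f\in I(\ger a)$ is the restriction of an element of $S(\ger p)^{\ger k}$.
\end{Prop}

\begin{proof}
We may assume $\Sigma\neq\varnothing$. Let $L=\CC\lambda$ be a root line, $\lambda\in\Sigma$. The element of $S^2(\ger p_L)$ dual to $b$ is $\ger k_L$-invariant. It has the form $Q+Z$ with $Z\in S^2(\ger q_L)$. Consider
\begin{equation}\label{eq:extension}
H=\sum\nolimits_{j\geqslant0}\frac{Z^j}{2^jj!}\,\delta_\lambda^jf\ .
\end{equation}
This series lies in $S(\ger a)[[\ger q_L]]$. Indeed, if $L$ is even, then $f\in S(\ger a)^{s_\lambda}$, and $\delta_\lambda$ preserves this algebra. If $L$ is odd, then $\ger q_L$ is purely odd of dimension $2q_\lambda$ by \eqref{eq:R}, so $Z^j=0$ for $j>q_\lambda$, while $f\in I_\lambda$.

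Let $y\in\ger k_L$. It commutes with $\ker\lambda$, so there is $z\in\ger p_L$ with $[y,h]=\lambda(h)z$ for all $h\in\ger a$. Hence $y\cdot g=zA_\lambda\,\delta_\lambda g$ for every rational function $g$ on $\ger a^*$. As $\delta_\lambda Q=2$, we find $y\cdot Z=-y\cdot Q=-2zA_\lambda$. Therefore,
\[
y\cdot H=zA_\lambda\sum\nolimits_{j\geqslant0}\frac{Z^j\delta_\lambda^{j+1}f-2jZ^{j-1}\delta_\lambda^jf}{2^jj!}=0\ .
\]

By Proposition~\ref{p:slice}, $H$ extends to some $F_L\in R_L[[\ger q]]^{\ger k}$. Its term of order zero in $\ger q$ is $f$. All the $F_L$ lie in $R_0[[\ger q]]^{\ger k}$, so they are equal to one series $F$, by the same proposition with $V=0$. The coefficients of $F$ thus lie in $\bigcap_LR_L$, which is $S(\ger a)$ by unique factorisation. Finally, $\ger k$ preserves the total degree. The part of $F$ of total degree at most $\deg f$ is therefore an element of $S(\ger p)^{\ger k}$, and it restricts to $f$.
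\end{proof}

\section{The Harish-Chandra isomorphism}\label{s:hc}

\subsection{Even Weyl group invariance}

\begin{Prop}\label{p:independent}
The map $\Gamma=\Gamma_P$ does not depend on $P$, and $\Gamma(\A)\subset S(\ger a)^{W_0}$.
\end{Prop}

We first treat rank one, and then explain how to reduce to it.

\begin{Lem}\label{l:opposite}
If $\Sigma$ is contained in a root line $\CC\lambda$, then $\Gamma_P=\Gamma_{-P}$.
\end{Lem}

\begin{proof}
The subspace $\ker\lambda\subset\ger a$ is central in $\ger g$. Let $\mathcal B\subset\A$ be generated by $\ker\lambda$ and $C$. By \eqref{eq:casimir}, $\Gamma_P$ and $\Gamma_{-P}$ agree on $\mathcal B$ and map it onto $B=S(\ker\lambda)[Q]$. By injectivity, $\mathcal B=\Gamma_P^{-1}(B)$. Let $D\in\A$, $f=\Gamma_P(D)$ and $g=\Gamma_{-P}(D)$.

Suppose $\ip\lambda\lambda=0$. Then $A_\lambda\in\ker\lambda$, and $Q\in2hA_\lambda+S^2(\ker\lambda)$ for any $h\in\ger a$ with $\lambda(h)=1$. So $A_\lambda^nf\in B$ for large $n$. Thus $A_\lambda^nD\in\mathcal B$, and $A_\lambda^nf=A_\lambda^ng$.

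Suppose $\ip\lambda\lambda\neq0$. Then $B=S(\ger a)^{s_\lambda}$. After subtracting an element of $\mathcal B$ from $D$, we may assume $s_\lambda f=-f$. Then $f^2\in B$, so $D^2\in\mathcal B$, and $g=\pm f$. By Corollary~\ref{c:injective}, $f$ and $g$ have the same leading term, so $g=f$.
\end{proof}

Call a root line $L$ a \emph{wall} of $P$ if $\ger u=\bigoplus_{\lambda\in P\setminus L}\ger g^\lambda$ is a subalgebra. Let $\A_L$ be the algebra $\A$ of the pair $(\ger g_L,\ger k_L)$. The next lemma is Lepowsky's reduction.

\begin{Lem}\label{l:wall}
Let $L$ be a wall of $P$. Then $[\ger g_L,\ger u]\subset\ger u$. There are a map $\A\to\A_L:D\mapsto D_L$ and a vector $\varrho_{\ger u}\in\ger a^*$ orthogonal to $L$, both depending only on $\ger u$, such that
\[
\Gamma_P(D)(\mu)=\Gamma_{P\cap L}(D_L)(\mu+\varrho_{\ger u})\ .
\]
\end{Lem}

\begin{proof}
By the invariance of $b$, $[\ger g_L,\ger u]$ is orthogonal to $\ger g_L+\ger u$, so it lies in $(\ger g_L+\ger u)^\perp=\ger u$. Hence the natural map
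\[
\U(\ger g_L)/\U(\ger g_L)\ger k_L\longrightarrow\U/(\ger u\,\U+\U\ger k)
\]
is a map of left $\ger g_L$-modules. It is bijective, because both sides identify with $\U(\ger s/\ger u)$. So $D\in\A$ determines a $\ger k_L$-invariant element $D_L$ of the left side, and $(D_L)_{\ger a}=D_{\ger a}$. The formula follows, with $\varrho_{\ger u}=\frac12\str_{\ger u}\ad|_{\ger a}$. For $\lambda\in\Sigma\cap L$, we have $\ip{\varrho_{\ger u}}\lambda=\frac12\str_{\ger u}\ad A_\lambda=0$, as $A_\lambda\in[\ger g_L,\ger g_L]$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:independent}]
By the two lemmas, $\Gamma_P=\Gamma_{P'}$ whenever $P$ and $P'$ agree outside a common wall and are opposite on it. We connect any two positive systems by such steps.

For standard systems $P_\ell$ and $P_{\ell'}$, we may perturb $\ell$ and $\ell'$ so that each form $\ell_0$ on the segment between them vanishes on the roots of at most one root line $L$. On either side of such an $\ell_0$, we have $P\setminus L=\{\lambda\in\Sigma\mid\ell_0(\lambda)>0\}$. So $L$ is a wall, and passing through $\ell_0$ is a step of the required kind.

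Now let $P$ be arbitrary, and choose $\ell$ with $P\cap\Sigma_0=P_\ell\cap\Sigma_0$. If $P\neq P_\ell$, take $\lambda\in P$ with $\ell(\lambda)$ minimal, so that $\ell(\lambda)<0$. The line $L=\CC\lambda$ is odd. Otherwise, $\lambda=-k\nu/2$ with $\nu\in P\cap\Sigma_0$ and $k>0$, and $\ger n$ would contain $(\ad e)^k\ger g^\lambda=\ger g^{-\lambda}$, with $e$ as in \ref{par:roots}. Next, $L$ is a wall. Otherwise, some non-zero element of the odd space $\ger g^\lambda$ would be a bracket of an even and an odd root vector of $\ger u$. This gives $\lambda=\nu+\kappa$ with $\nu\in P\cap\Sigma_0$ and $\kappa\in P$, contradicting minimality. By Lemma~\ref{l:wall}, $\ger u\oplus\ger g^{-\lambda}$ is a subalgebra, so we may replace $\lambda$ by $-\lambda$ in $P$. After finitely many steps we reach $P_\ell$.

Finally, $s_\nu$ is induced by an automorphism $\exp\ad y$ with $y\in\ger k_0$. This automorphism preserves $\ger k$ and fixes $\U^{\ger k}$ pointwise. Hence $s_\nu\Gamma_P(D)=\Gamma_{s_\nu P}(D)=\Gamma_P(D)$.
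\end{proof}

\subsection{Odd Weyl group invariance}

\begin{Lem}\label{l:recursion}
If $\Sigma=\{\pm\lambda\}$ and $\Sigma_0=\varnothing$, then $\Gamma(\A)\subset J_\lambda$.
\end{Lem}

\begin{proof}
Take $P=\{\lambda\}$. Then $\ger n=\ger g^\lambda$ is Abelian and purely odd, so $\U(\ger s)=\bigwedge\ger n\otimes S(\ger a)$. We view its elements as polynomial maps $\ger a^*\to\bigwedge\ger n$. The commutation rule is $g\,u=u\,g(\cdot+k\lambda)$ for $g\in S(\ger a)$ and $u\in\bigwedge^k\ger n$. In \eqref{eq:casimir}, $(x_i)$ and $(\theta y_i)$ are dual bases for the symplectic form of $\ger n$. Hence $\omega\in\bigwedge^2\ger n$ is non-degenerate, and $\omega^j\neq0$ for $j\leqslant q_\lambda$.

Let $D\in\A$. Apply the automorphism of $\U(\ger s)$ which fixes $\ger n$ and sends $h\in\ger a$ to $h+\varrho(h)$. It takes $C_{\ger s}$ to $Q-\ip\varrho\varrho+\omega$. It takes $D_{\ger s}$ to a sum $\sum_kE_k$ with $E_k\in\bigwedge^k\ger n\otimes S(\ger a)$ and $E_0=\Gamma(D)$. Since $C$ is central, these two elements commute. In exterior degree $2j+2$, this reads
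\[
\bigl(Q(\mu+(2j+2)\lambda)-Q(\mu)\bigr)E_{2j+2}(\mu)=\omega\,\bigl(E_{2j}(\mu+2\lambda)-E_{2j}(\mu)\bigr)\ .
\]
Put $H_j(\mu)=E_{2j}(\mu-j\lambda)$, and replace $\mu$ by $\mu-(j+1)\lambda$. The equation becomes
\[
4(j+1)\ip\lambda\mu\,H_{j+1}(\mu)=\omega\,\bigl(H_j(\mu+\lambda)-H_j(\mu-\lambda)\bigr)\ .
\]
Therefore,
\[
H_j=\frac{\omega^j}{2^jj!}\,\nabla_\lambda^j\,\Gamma(D)\ .
\]
The left side is a polynomial. So $\nabla_\lambda^j\Gamma(D)$ is a polynomial whenever $\omega^j\neq0$.
\end{proof}

\begin{Prop}\label{p:inclusion}
We have $\Gamma(\A)\subset J(\ger a)$.
\end{Prop}

\begin{proof}
By Proposition~\ref{p:independent}, it remains to show $\Gamma(\A)\subset J_\lambda$ for $\lambda\in\bar\Sigma_1$, and we are free to choose $P$. Let $L=\CC\lambda$. If $L$ is even, then $\Gamma(\A)\subset S(\ger a)^{s_\lambda}\subset J_\lambda$, as $\nabla_\lambda$ preserves $S(\ger a)^{s_\lambda}$.

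If $L$ is odd, choose a real linear form which vanishes on $\pm\lambda$ and on no other root. Perturbing it gives a positive system with wall $L$. By Lemmas~\ref{l:wall} and~\ref{l:recursion}, $\Gamma(D)$ is the translate by $\varrho_{\ger u}$ of an element of $J_\lambda$. This translation commutes with $\nabla_\lambda$, because $\ip{\varrho_{\ger u}}\lambda=0$.
\end{proof}

\subsection{The Harish-Chandra isomorphism}

By Lemma~\ref{l:reduced}, the following two statements contain the theorem of the introduction.

\begin{Th}\label{t:main}
Let $(\ger g,\ger k)$ be a reductive pair of even type satisfying \eqref{eq:R}. Then $\Gamma:\U(\ger g)^{\ger k}\to S(\ger a)$ has kernel $(\U(\ger g)\ger k)^{\ger k}$ and image $J(\ger a)$. Moreover, $\gr J(\ger a)=I(\ger a)$, and restriction maps $S(\ger p)^{\ger k}$ isomorphically onto $I(\ger a)$.
\end{Th}

\begin{proof}
The kernel and the injectivity of restriction are given by Corollary~\ref{c:injective}.

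Let $f$ have degree at most $d$, with component $f_d$ in degree $d$. If $\nabla_\lambda f$ is a polynomial, then by Taylor's formula it has degree at most $d-2$, and its component in that degree is $\delta_\lambda f_d$. Iterating, we obtain $\gr J_\lambda\subset I_\lambda$, and so $\gr J(\ger a)\subset I(\ger a)$. Together with Proposition~\ref{p:extension}, Corollary~\ref{c:injective} and Proposition~\ref{p:inclusion}, this gives
\[
I(\ger a)\subset\bigl\{\bar F\bigm|F\in S(\ger p)^{\ger k}\bigr\}=\gr\Gamma(\A)\subset\gr J(\ger a)\subset I(\ger a)\ .
\]
All these spaces are therefore equal. From $\Gamma(\A)\subset J(\ger a)$ and $\gr\Gamma(\A)=\gr J(\ger a)$, induction on the degree gives $\Gamma(\A)=J(\ger a)$.
\end{proof}

\begin{Cor}
Let $(G,K,\theta)$ be a symmetric pair of Lie supergroups, real or \emph{cs}, with complexified Lie superalgebras $\ger g$ and $\ger k$ as in the theorem. If $G$ or $K$ is connected, then $D(G/K)^G\cong J(\ger a)$.
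\end{Cor}

\begin{proof}
Evaluation at the base point identifies $D(G/K)^G$ with the algebra $(\U/\U\ger k)^K$; this is standard, see \cite[II, \S4]{helgason} and \cite[\S3]{sherman1}. So we must show that each $k$ in the group underlying $K$ fixes $S(\ger p)^{\ger k}$. This is clear if $K$ is connected.

If $G$ is connected, then $\Ad(k)|_{\ger g_0}$ is an inner automorphism commuting with $\theta$. By \cite[Proposition 1]{kr}, any such automorphism is the product of an element of $\exp\ad\ger a$ and an element of the group generated by $\exp\ad\ger k_0$. Hence $\Ad(k)F$ and $F$ have the same restriction to $\ger a$, for all $F\in S(\ger p)^{\ger k}$. By injectivity, they are equal.
\end{proof}

\appendix
\section{The algebras $J_\lambda$}\label{s:app}

Here we compare our description of $J(\ger a)$ with those in the literature. Nothing in this appendix is used above. Fix $\lambda\in\bar\Sigma_1$, and write $q=q_\lambda$.

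\begin{Lem}\label{l:explicit}
If $\ip\lambda\lambda=0$, then
\[
J_\lambda=I_\lambda=\bigl\{f\bigm|\partial_\lambda^jf\in A_\lambda^jS(\ger a)\text{ for }1\leqslant j\leqslant q\bigr\}\ .
\]
If $\ip\lambda\lambda\neq0$, then $f\in J_\lambda$ if and only if
\begin{equation}\label{eq:difference}
f(\mu+j\lambda)=f(\mu-j\lambda)\qquad\text{whenever $\ip\lambda\mu=0$ and $1\leqslant j\leqslant q$.}
\end{equation}
In this case, with $a=A_\lambda/\ip\lambda\lambda$,
\[
J_\lambda=\CC\bigl[a^2,\ a(a^2-1^2)(a^2-2^2)\dotsm(a^2-q^2)\bigr]\otimes S(\ker\lambda)\ .
\]
\end{Lem}

\begin{proof}
In the isotropic case, $\partial_\lambda$ commutes with $A_\lambda$. So $\delta_\lambda^j=A_\lambda^{-j}\partial_\lambda^j$ and $\nabla_\lambda^j=A_\lambda^{-j}T^j\partial_\lambda^j$, where $T=\partial_\lambda^{-1}\sinh\partial_\lambda$ is an invertible operator on $S(\ger a)$ commuting with $A_\lambda$. This proves the first statement.

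In the anisotropic case, view $f$ as a polynomial in $a$ over $S(\ker\lambda)$, and put $\phi(j)=f(j)-f(-j)$. Then $g=\nabla_\lambda f$ is a polynomial if and only if $\phi(1)=0$, and then
\[
2\ip\lambda\lambda\,j\,\bigl(g(j)-g(-j)\bigr)=\phi(j+1)-\phi(j-1)\ .
\]
By induction on $q$, $f\in J_\lambda$ if and only if $\phi(1)=\dots=\phi(q)=0$. This is \eqref{eq:difference}. It says that the odd part of $f$ is divisible by $a\prod_{j=1}^q(a^2-j^2)$.
\end{proof}

\begin{Par}
We recall the definitions of \cite[\S4.2]{a}, marking the objects with a prime. Let $\ger k_\lambda$ be the subalgebra generated by $(1+\theta)\ger g^\lambda$, and $\ger p^\lambda=(1-\theta)\ger g^\lambda$. Then $I'_\lambda$ is the image of $S(\ger a\oplus\ger p^\lambda)^{\ger k_\lambda}$ under restriction. For isotropic $\lambda$, one sets $J'_\lambda=I'_\lambda$. For anisotropic $\lambda$, one considers the subalgebra $\ger m_\lambda=\ger k_\lambda\oplus\CC A_\lambda\oplus\ger g^\lambda$ with its Harish-Chandra homomorphism, and sets
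\[
J'_\lambda=\Gamma_{\ger m_\lambda}\bigl(\U(\ger m_\lambda)^{\ger k_\lambda}\bigr)\,S(\ker\lambda)\ .
\]
As in the computations of that section, the projection is along $\ger n\,\U+\U\ger k$. The algebra of the main theorem of \cite{a} is $S(\ger a)^{W_0}\cap\bigcap_{\lambda\in\bar\Sigma_1}J'_\lambda$.
\end{Par}

\begin{Prop}
We have $I'_\lambda=I_\lambda$ and $J'_\lambda=J_\lambda$.
\end{Prop}

\begin{proof}
As $\lambda,2\lambda\notin\Sigma_0$, the space $\ger h=\ger m\oplus\ger a\oplus\ger g^\lambda\oplus\ger g^{-\lambda}$ is a $\theta$-stable subalgebra. It satisfies the assumptions of Theorem~\ref{t:main}, with roots $\pm\lambda$. Here $\ger h\cap\ger k=\ger m+\ger k_\lambda$ and $\ger h\cap\ger p=\ger a\oplus\ger p^\lambda$.

Any $F\in S(\ger a\oplus\ger p^\lambda)^{\ger k_\lambda}$ is also $\ger m$-invariant. Indeed, for $y\in\ger m$, the element $y\cdot F$ is annihilated by $(1+\theta)\ger g^\lambda$ and restricts to zero. So it vanishes, by the injectivity of the map $\Phi$ in the proof of Proposition~\ref{p:slice}, for $\ger h$ and $V=0$. The theorem for $\ger h$ now gives
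\[
I'_\lambda=I_\lambda\qquad\text{and}\qquad\Gamma_{\ger h}\bigl(\beta(S(\ger a\oplus\ger p^\lambda)^{\ger k_\lambda})\bigr)=J_\lambda\ .
\]
For isotropic $\lambda$, we conclude by Lemma~\ref{l:explicit}. For anisotropic $\lambda$, we have $\ger a=\CC A_\lambda\oplus\ker\lambda$, with $\ker\lambda$ central in $\ger h$. So the left side of the second equation is $J'_\lambda$.
\end{proof}

\begin{Rem}
The conditions \eqref{eq:difference} are those stated in \cite{sherman2} and proved in \cite{rsss}; for $q=1$, compare also \cite{sv}. For anisotropic $\lambda$, \cite[\S4.2]{a} lists the generators $a^2-q^2$ and $(a-q)(a^2-q^2)^q$. They give the algebra of Lemma~\ref{l:explicit} when $q=1$. When $q\geqslant2$, the second one takes different values at $a=1$ and $a=-1$, so it does not lie in $J'_\lambda$. It should be replaced by $a\prod_{j=1}^q(a^2-j^2)$, which has the same leading term.
\end{Rem}

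\begin{thebibliography}{RSSS26}

\bibitem[All12]{a} A.~Alldridge, \emph{The Harish-Chandra isomorphism for reductive symmetric superpairs}, Transform. Groups \textbf{17} (2012), 889--919. We refer to the version arXiv:1004.0732.

\bibitem[AHZ10]{ahz} A.~Alldridge, J.~Hilgert and M.~R.~Zirnbauer, \emph{Chevalley's restriction theorem for reductive symmetric superpairs}, J. Algebra \textbf{323} (2010), 1159--1185.

\bibitem[Bou68]{bourbaki} N.~Bourbaki, \emph{Groupes et alg\`ebres de Lie, Chapitres IV--VI}, Hermann, Paris, 1968.

\bibitem[Gor04]{gorelik} M.~Gorelik, \emph{The Kac construction of the centre of $U(\ger g)$ for Lie superalgebras}, J. Nonlinear Math. Phys. \textbf{11} (2004), 325--349.

\bibitem[HC58]{hc} Harish-Chandra, \emph{Spherical functions on a semisimple Lie group. I}, Amer. J. Math. \textbf{80} (1958), 241--310.

\bibitem[Hel84]{helgason} S.~Helgason, \emph{Groups and geometric analysis}, Academic Press, Orlando, 1984.

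\bibitem[Kac84]{kac} V.~G.~Kac, \emph{Laplace operators of infinite-dimensional Lie algebras and theta functions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{81} (1984), 645--647.

\bibitem[KR71]{kr} B.~Kostant and S.~Rallis, \emph{Orbits and representations associated with symmetric spaces}, Amer. J. Math. \textbf{93} (1971), 753--809.

\bibitem[Lep75]{lepowsky} J.~Lepowsky, \emph{On the Harish-Chandra homomorphism}, Trans. Amer. Math. Soc. \textbf{208} (1975), 193--218.

\bibitem[Lun73]{luna} D.~Luna, \emph{Slices \'etales}, Bull. Soc. Math. France, M\'em. \textbf{33} (1973), 81--105.

\bibitem[RSS24]{rss} S.~Reif, S.~Sahi and V.~Serganova, \emph{Restriction theorems and root systems for symmetric superspaces}, arXiv:2401.04652.

\bibitem[RSSS26]{rsss} S.~Reif, S.~Sahi, V.~Serganova and A.~Sherman, \emph{The Harish-Chandra isomorphism for supersymmetric spaces and ghost distributions}, arXiv:2606.11407.

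\bibitem[SV17]{sv} A.~N.~Sergeev and A.~P.~Veselov, \emph{Symmetric Lie superalgebras and deformed quantum Calogero--Moser problems}, Adv. Math. \textbf{304} (2017), 728--768.

\bibitem[She21]{sherman1} A.~Sherman, \emph{Ghost distributions on supersymmetric spaces I: Koszul induced superspaces, branching, and the full ghost centre}, arXiv:2101.11285.

\bibitem[She22]{sherman2} A.~Sherman, \emph{Ghost distributions on supersymmetric spaces II: basic classical superalgebras}, arXiv:2208.09866.

\end{thebibliography}

\end{document}
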